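\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{relconj}{Relative Euler Characteristic Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_{2}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{The Euler Characteristic of a Haken 4-Manifold Containing a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed oriented Haken 4-manifold $X$ satisfies $\chi(X)\ge 0$ by a theorem of Edmonds, and $\chi(X)\ge|\sigma(X)|$ by work of Okun and Schreve. We prove the stronger inequality
$\chi(X)\ge \chi(S)+|\sigma(X)-e(S)/2|$
for every embedded surface $S$ that has no inessential intersections with a hierarchy. Here $e(S)$ is the normal Euler number. The homology class of $S$ need not be divisible, and the coefficient of $e(S)$ is optimal. A version for manifolds with boundary strengthens Edmonds's inequality $\chi\ge\varphi$. If $\pi_1(X)$ is residually finite and good, the inequality holds for every connected, oriented, homologically nontrivial surface, however it meets the hierarchy.
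\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns lower bounds for the Euler characteristic of an aspherical 4-manifold. We propose the following bound and prove it in several cases. We write $\sigma$ for the signature and $e(S)$ for the normal Euler number of a surface, so that $e(S)=S\cdot S$ when $S$ is oriented.

\begin{relconj}
Let $X$ be a closed oriented aspherical 4-manifold. Let $S\subset X$ be a closed embedded surface, each component of which has nontrivial image in $\pi_1(X)$. Then
\begin{equation}\label{eq:R}
\chi(X)\ \ge\ \chi(S)+\bigl|\sigma(X)-\tfrac12 e(S)\bigr| .
\end{equation}
\end{relconj}

Earlier work treats the case $S=\emptyset$. Using a theorem of Davis and Okun \cite{DO}, Edmonds \cite{Ed} showed that $\chi(X)\ge0$ for the closed Haken 4-manifolds of Foozwell and Rubinstein \cite{FR}. More generally he showed that a compact Haken 4-manifold satisfies
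\[
\chi(X)\ \ge\ \varphi(X):=-\tfrac1{16}c_0+\tfrac14c_3,
\]
where $c_i$ is the sum of the Euler characteristics of the $i$-dimensional strata of the boundary pattern. Davis and Edmonds \cite{DE} reduced the sign problem in higher dimensions to the Charney--Davis conjecture, of which Choi \cite{Choi} has now given a proof. Okun and Schreve \cite{OS} proved the Singer conjecture for Haken 4-manifolds, and this gives $\chi(X)\ge|\sigma(X)|$. The recent preprint \cite{OAI} proves the Singer conjecture for all closed aspherical 4-manifolds.

Suppose that a closed surface $S$ is transverse to the hypersurfaces $F_j$ of a hierarchy for $X$. Let $k(S)$ be the number of closed curves in the intersections $S\cap F_j$ that are null-homotopic in $X$, plus the number of components of $S$ that miss every $F_j$. We say that $S$ has \emph{no inessential intersections} if $k(S)=0$. The surface may be empty, disconnected or non-orientable.

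\begin{thm}\label{thm:closed}
If $S$ is a closed surface in a closed oriented Haken 4-manifold $X$, then
\[
\chi(X)\ \ge\ \chi(S)+\bigl|\sigma(X)-\tfrac12 e(S)\bigr|-2k(S).
\]
In particular, \eqref{eq:R} holds if $S$ has no inessential intersections.
\end{thm}

Equality occurs with $k(S)=0$ and $e(S)$ arbitrarily large; see Section~\ref{sec:end}. For manifolds with boundary we add a term to Edmonds's function.

\begin{thm}\label{thm:boundary}
If $S$ is a closed surface in the interior of a compact oriented Haken 4-manifold $X$ with nonempty boundary, then
\[
\chi(X)\ \ge\ \varphi(X)+\tfrac12\chi(S)+\tfrac14|e(S)|-k(S).
\]
\end{thm}

These two theorems assume nothing about the fundamental group. Under a hypothesis on the group we can remove the term $k(S)$.

\begin{thm}\label{thm:good}
Let $X$ be a closed oriented Haken 4-manifold whose fundamental group is residually finite and good in the sense of Serre. Let $S\subset X$ be a closed surface, each component of which has nontrivial image in $\pi_1(X)$. Then \eqref{eq:R} holds provided that
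\begin{enumerate}
\item[(a)] $S$ is orientable, or
\item[(b)] $\pi_1(X)$ virtually embeds in a right-angled Artin group.
\end{enumerate}
\end{thm}

The proof uses the Haken condition only to know that $X$ is aspherical and $b_1^{(2)}(X)=0$. By \cite{OAI} it therefore applies with ``aspherical'' in place of ``Haken''.

\begin{cor}\label{cor:genus}
For $X$ as in Theorem~\ref{thm:good}, a connected embedded surface of genus $g$ that represents a nonzero class $a\in H_2(X;\Z)$ satisfies
\[
2g-2\ \ge\ \bigl|\tfrac12\,a\cdot a-\sigma(X)\bigr|-\chi(X).
\]
\end{cor}

The hypothesis on the group holds for aspherical surface bundles over surfaces \cite{Serre} and for virtually compact special groups \cite{Schreve}. The latter include the groups of closed arithmetic hyperbolic 4-manifolds \cite{BHW}, where the bound reads $|a\cdot a|\le 4g-4+2\chi(X)$. We have not been able to dispense with $k(S)$ and the hypothesis on the group at the same time, so the conjecture remains open.

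The closest classical results are the inequalities of Massey \cite{Massey}, Rokhlin \cite{Rokhlin}, and Hsiang and Szczarba \cite{HS}, from which we take the use of branched covers and Smith theory. They require $[S]$ to be divisible, and they involve $b_2(X)$ where we have $\chi(X)$. For general 4-manifolds divisibility cannot be omitted, since $S^2\times S^2$ contains spheres of arbitrarily large self-intersection. Our induction along the hierarchy is the Mayer--Vietoris argument of \cite{DO,OS}, applied to a branched cover of the universal cover.

\subsection*{Outline}
Section~\ref{sec:facts} collects background. Section~\ref{sec:approach} introduces the branched cover and its Betti numbers. Section~\ref{sec:results} states three propositions and deduces Theorems~\ref{thm:closed} and~\ref{thm:boundary} from them. The propositions are proved in Sections~\ref{sec:signature} and~\ref{sec:pieces}. Section~\ref{sec:good} contains the proof of Theorem~\ref{thm:good}, and Section~\ref{sec:end} discusses sharpness.

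\section{Basic Facts about Haken Manifolds and Their Covers}\label{sec:facts}

Manifolds and submanifolds are smooth, possibly with corners, and $X$ is connected. We triangulate $X$ so that all submanifolds under discussion are subcomplexes.

\subsection{Hierarchies}
For the definition of a Haken manifold see \cite{FR,Ed,DE}. A hierarchy is a sequence $(X_0,F_0),\dots,(X_m,F_m)$ in which $X_0=X$, $F_j$ is a properly embedded two-sided hypersurface in $X_j$, and $X_{j+1}$ is obtained from $X_j$ by deleting an open product neighborhood of $F_j$. The proof of Theorem~\ref{thm:closed} uses only the following properties.
\begin{enumerate}
\item[(H1)] $X$ is aspherical.
\item[(H2)] Each component of each $F_j$ is aspherical and $\pi_1$-injective in $X$.
\item[(H3)] $X_{m+1}$ is a disjoint union of 4-balls.
\end{enumerate}

\subsection{The manifold double}
Suppose that $X$ is oriented and has $r\ge1$ facets. Reflecting in them gives a closed oriented manifold $D=((\Z/2)^r\times X)/{\sim}$; see \cite[\S2.3]{DE}. It consists of $2^r$ copies of $X$, called chambers, half of which carry the orientation of $X$. It retracts onto each chamber. The preimage in $D$ of a facet of $X$ is a closed hypersurface, called a mirror.

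\begin{lemma}\label{lemma:double}
Let $X$ be Haken. Cutting $D$ along the $r$ mirrors in turn, and then along the hierarchies of the chambers, gives a sequence with properties \textup{(H1)--(H3)}. Moreover $\sigma(D)=0$ and $\chi(D)=2^r(\chi(X)-\varphi(X))$.
\end{lemma}

\begin{proof}
The strata of $X$ are Haken, with useful boundary patterns. They are therefore aspherical and $\pi_1$-injective, and their lifts to the universal cover $\wt X$ are contractible. Usefulness of $X$ and of its strata also says that nonempty intersections of lifted facets are connected, and that their nerve $L$ and all its links have no empty triangles. Hence $L$ is flag \cite[\S\S3.1, 3.5]{DE}.

Let $W$ be the right-angled Coxeter group with nerve $L$. The basic construction $\mathcal U(W,\wt X)$ is contractible \cite{Davis}, and it is the universal cover of $D$. After cutting along the first $i-1$ mirrors, a component of the $i$th mirror lifts to copies of $\mathcal U(W',A)$. Here $A$ is a lifted facet, and $W'$ is generated by those neighbors of $A$ that lie over facets of index greater than $i$. These lifts are contractible for the same reason. This gives (H1), and (H2) for the mirrors. The remaining hypersurfaces are $\pi_1$-injective because chambers are retracts, and (H3) is clear.

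A reflection reverses the orientation of $D$, so $\sigma(D)=0$. By \cite[\S2.3]{DE},
\[
2^{-r}\chi(D)=\chi(X)-\tfrac12c_3+\tfrac14c_2-\tfrac18c_1+\tfrac1{16}c_0 .
\]
The identities $c_1=2c_0$ and $c_0-c_1+c_2-c_3=0$ of \cite[\S5.1]{Ed} reduce the right side to $\chi(X)-\varphi(X)$.
\end{proof}

\subsection{Finite covers}
Our reference for $L^2$-Betti numbers and von Neumann dimension is \cite{LueckBook}. Call a sequence of finite covers $Y_i\to Y$ of a finite connected complex \emph{exhausting} if the length of the shortest homotopically nontrivial loop in $Y_i$ tends to infinity. The covers may be disconnected or irregular, and $d_i$ will denote their degrees. We use two facts about such sequences.
\begin{enumerate}
\item[(E1)] If a connected subset $Z\subset Y$ contains a loop of infinite order in $\pi_1(Y)$, then its preimage in $Y_i$ has $o(d_i)$ components. Indeed, the least power of that loop with a closed lift tends to infinity.
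\item[(E2)] For a finite chain complex of finitely generated free $\Z[\pi_1(Y)]$-modules, the rational Betti numbers of the complexes induced on $Y_i$, divided by $d_i$, converge to the $L^2$-Betti numbers. This is L\"uck's approximation theorem \cite{Lueck} in its sofic form \cite{ES}.
\end{enumerate}
The only consequence of goodness of a group $\Gamma$ that we need is that every class in $H^2(\Gamma;\Z/n)$ vanishes on some subgroup of finite index \cite{Serre}.

\subsection{Results about 3-manifolds}
Fundamental groups of compact 3-manifolds are residually finite and good; see \cite{AFW}.

\begin{lemma}\label{lemma:3closed}
A closed oriented aspherical 3-manifold $P$ has an exhausting sequence of covers $P_i$ with $b_2(P_i;\FF)=o(d_i)$.
\end{lemma}

\begin{proof}
By residual finiteness and duality, it is enough to show that every such manifold has finite covers with $b_1(\,\cdot\,;\FF)$ arbitrarily small relative to the degree. If the manifold is not a graph manifold, it is virtually fibered, by work of Agol, Wise, and Przytycki and Wise; see \cite{AFW}. The cyclic covers of a fibered manifold have bounded $b_1(\,\cdot\,;\FF)$. If it is a graph manifold, its stable integral simplicial volume is zero \cite{FFL}, and integral simplicial volume bounds Betti numbers over every field.
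\end{proof}

\section{Approach to the Relative Inequality}\label{sec:approach}

Let $X$ be closed, oriented and aspherical, and put $\Gamma=\pi_1(X)$. In general $X$ has no cyclic cover branched along $S$. The universal cover always has one, and we work there.

Let $\wt S$ be the preimage of $S$ in $\wt X$. Since $\wt X$ is contractible, the Thom isomorphism gives
\begin{equation}\label{eq:meridians}
H_1(\wt X\setminus\wt S;\FF)\cong H_2(\wt X,\wt X\setminus\wt S;\FF)\cong H_0(\wt S;\FF).
\end{equation}
So the meridians of the components of $\wt S$ form a basis. Sending each of them to $1$ defines a double cover $\wh X\to\wt X$ branched along $\wt S$, with covering involution $\tau$. If $S$ is empty, this is the trivial double cover.

The defining homomorphism is $\Gamma$-invariant, so every deck transformation of $\wt X$ lifts to $\wh X$. The lifts form a central extension
\[
1\to\langle\tau\rangle\to G\to\Gamma\to1 .
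\]
The group $G$ acts properly and cocompactly on the smooth oriented manifold $\wh X$. The quotient is the orbifold with underlying space $X$ and with isotropy of order two along $S$.

For a subcomplex $Y\subset X$ with preimage $\wh Y\subset\wh X$, define
\[
\beta_i(Y)=2\dim_G H^{(2)}_i(\wh Y)^-,
\]
where the superscript denotes the $(-1)$-eigenspace of $\tau$. With this normalization, each cell of $Y$ not contained in $S$ contributes $1$ to the dimension of the anti-invariant chains, and each cell in $S$ contributes $0$.

Index theory will bound $\beta_2(X)$ from below. The Euler characteristic bounds it from above once $\beta_3(X)$ is controlled, and we control $\beta_3(X)$ by cutting along the hierarchy.

\section{Results}\label{sec:results}

In the following propositions $X$ is closed and oriented and has a cutting sequence satisfying (H1)--(H3). The surface $S$ is transverse to the $F_j$ and is a product in their product neighborhoods.

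\begin{prop}\label{prop:signature}
$\bigl|\sigma(X)-\tfrac12e(S)\bigr|\le\chi(X)-\chi(S)+2\beta_3(X)$.
\end{prop}

\begin{prop}\label{prop:cell}
If $B$ is a component of $X_{m+1}$, then $\beta_3(B)$ is at most the number of closed components of $S\cap B$.
\end{prop}

\begin{prop}\label{prop:wall}
If $F$ is a component of some $F_j$, then $\beta_2(F)$ is at most the number of null-homotopic closed curves in $S\cap F$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:closed} from the propositions]
By excision, the pair $(\wh X_j,\wh X_{j+1})$ has the $L^2$-homology of $\wh F_j\times(I,\partial I)$. The sequence of the pair therefore contains a weakly exact segment
\[
H_3^{(2)}(\wh X_{j+1})^-\longrightarrow H_3^{(2)}(\wh X_j)^-\longrightarrow H_2^{(2)}(\wh F_j)^- .
\]
Thus $\beta_3(X_j)\le\beta_3(X_{j+1})+\beta_2(F_j)$. Summing over $j$ and applying Propositions~\ref{prop:cell} and~\ref{prop:wall}, we obtain
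\[
\beta_3(X)\ \le\ \beta_3(X_{m+1})+\sum_{j=0}^m\beta_2(F_j)\ \le\ k(S).
\]
Proposition~\ref{prop:signature} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Place a copy of $S$ in each of the $2^{r-1}$ positively oriented chambers of $D$, and leave the other chambers empty. For the resulting surface, each of $\chi$, $e$ and $k$ is $2^{r-1}$ times its value for $S$. Here we use that the surface misses the mirrors and that chambers are $\pi_1$-injective. By Lemma~\ref{lemma:double}, the preceding proof applies to $D$ and gives
\[
2^r\bigl(\chi(X)-\varphi(X)\bigr)\ \ge\ 2^{r-1}\bigl(\chi(S)+\tfrac12|e(S)|-2k(S)\bigr).\qedhere
\]
\end{proof}

\section{The Signature of the Branched Cover}\label{sec:signature}

\begin{proof}[Proof of Proposition~\ref{prop:signature}]
Counting cells gives $\sum_i(-1)^i\beta_i(X)=\chi(X)-\chi(S)$. The involution $\tau$ preserves orientation, so Poincar\'e duality gives $\beta_i(X)=\beta_{4-i}(X)$. Hence
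\begin{equation}\label{eq:beta2}
\beta_2(X)\le\chi(X)-\chi(S)+2\beta_3(X).
\end{equation}

Give $\wh X$ a $G$-invariant Riemannian metric, and identify its reduced $L^2$-cohomology with the space of $L^2$ harmonic forms \cite{Dodziuk}. The two eigenspaces of $\tau$ are orthogonal for the intersection form. Let $s^+$ and $s^-$ be their signatures, measured by $\dim_G$.

Atiyah's $L^2$-index theorem \cite{Atiyah} holds for proper cocompact actions \cite{Wang}. It says that $s^++s^-$ is the integral of the form $p_1/3$ over the orbifold $\wh X/G$. For an orbifold metric on $X$ with cone angle $2\pi/n$ along $S$, this integral equals
\[
\sigma(X)-\tfrac13\bigl(1-n^{-2}\bigr)e(S);
\]
see \cite{Kawasaki,AL}. With $n=2$ we obtain $s^++s^-=\sigma(X)-\frac14e(S)$.

The $\tau$-invariant cohomology is the $L^2$-cohomology of $\wt X$, with its intersection form multiplied by two. Its $\Gamma$-signature is $\sigma(X)$, again by \cite{Atiyah}. On a module where $\tau$ acts trivially we have $\dim_G=\frac12\dim_\Gamma$, so $s^+=\frac12\sigma(X)$. It follows that
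\[
2s^-=\sigma(X)-\tfrac12e(S).
\]
Since $|2s^-|\le\beta_2(X)$, the proposition follows from \eqref{eq:beta2}.
\end{proof}

\section{Evaluation on Cells and Hypersurfaces}\label{sec:pieces}

\subsection{A Smith inequality}
We use the following standard fact.

\begin{lemma}\label{lemma:smith}
Let $Y'\to Y$ be a double cover of a compact triangulated manifold, branched along a subcomplex $Z$. Then
\[
\dim H_i(Y';\Q)^-\le\dim H_i(Y,Z;\FF).
\]
\end{lemma}

\begin{proof}
The anti-invariant integral chains form a free complex. A basis consists of the chains $c'-\tau c'$, where $c'$ is a chosen lift of a simplex $c$ not contained in $Z$. In this basis the mod 2 reduction of the complex is $C_*(Y,Z;\FF)$. Apply the universal coefficient theorem.
\end{proof}

\subsection{Cells}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
The ball $B$ lifts to $\wt X$. Hence $\wh B=G\times_{\langle\tau\rangle}B'$ for a double cover $B'\to B$ branched along $S\cap B$. By Lemma~\ref{lemma:smith},
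\[
\beta_3(B)=\dim H_3(B';\Q)^-\le\dim H_3(B,S\cap B;\FF)=\dim H_2(S\cap B;\FF).
\]
The last number counts the closed components of $S\cap B$.
\end{proof}

\subsection{Hypersurfaces}
The group $\Gamma$ need not have any useful finite quotients, but the group of a hypersurface does.

\begin{lemma}\label{lemma:3compact}
A compact, connected, oriented, aspherical 3-manifold $N$ has an exhausting sequence of covers $N_i$ with $b_2(N_i;\FF)=o(d_i)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:3closed} we may assume that $\partial N\ne\emptyset$. Choose a flag triangulation of $\partial N$ with vertex set $V$. Reflecting in the dual cells gives a closed oriented aspherical manifold $P=((\Z/2)^V\times N)/{\sim}$ that retracts onto $N$ \cite{Davis}.

The complement $P\setminus N$ is connected, since the graph of a cube stays connected when one vertex is removed. It also contains a loop of infinite order. To see this, take nonadjacent vertices $s,t\in V$ and a third vertex $u$. A loop through the chambers $u$, $us$, $ust$, $ut$ maps to a conjugate of $(st)^2$ in the Coxeter group of the triangulation.

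Let $P_i$ be as in Lemma~\ref{lemma:3closed}, and let $N_i\subset P_i$ be the preimage of $N$. These covers are exhausting because $N$ is $\pi_1$-injective. By duality $H_3(P_i,N_i;\FF)\cong H^0(P_i\setminus N_i;\FF)$. The sequence of the pair and (E1) now give
\[
b_2(N_i;\FF)\le b_2(P_i;\FF)+b_0(P_i\setminus N_i;\FF)=o(d_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
By (H2), a component $\wt F$ of the preimage of $F$ in $\wt X$ is the universal cover of $F$. Let $\wt F'\to\wt F$ be the restriction of the branched cover. Let $\ell$ be the number of null-homotopic closed curves in $S\cap F$. By (H2) it does not matter whether we take null-homotopies in $F$ or in $X$.

Since $\pi_1(F)$ is good, the extension $G\to\Gamma$ splits over a subgroup $C\subset\pi_1(F)$ of some finite index $d$. Fix a splitting. Put $N=\wt F/C$, and let $T\subset N$ be the preimage of $S\cap F$. Then $\wt F'/C\to N$ is a double cover branched along $T$. The anti-invariant integral chains of $\wt F'$ form a finite free $\Z[C]$-complex. By the induction and restriction formulas for von Neumann dimension, its second $L^2$-Betti number is $d\,\beta_2(F)$.

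Take the covers $N_i\to N$ of Lemma~\ref{lemma:3compact}. Let $T_i$ be the preimage of $T$, and let $N_i'\to N_i$ be the pulled-back double cover. By (E2) and Lemma~\ref{lemma:smith},
\[
d\,\beta_2(F)=\lim_i\frac{\dim H_2(N_i';\Q)^-}{d_i}
\le\limsup_i\frac{b_2(N_i;\FF)+b_1(T_i;\FF)}{d_i}.
\]
The first term in the last numerator is $o(d_i)$. The second counts the closed curves of $T_i$. The $d\ell$ null-homotopic curves of $T$ contribute $d\ell d_i$ of these. Every other closed curve of $T$ has infinite order, because $N$ is aspherical, and so contributes $o(d_i)$ by (E1). Therefore $\beta_2(F)\le\ell$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:closed} and~\ref{thm:boundary}.

\section{Removing the Correction Term}\label{sec:good}

We now prove Theorem~\ref{thm:good}. The case $S=\emptyset$ is known, so assume that $S\ne\emptyset$.

\subsection{Orientable surfaces}
We twist the homology of the exterior of $S$ by roots of unity. The signature is most useful at roots near $-1$, while the first Betti number can be estimated at roots near $1$. Galois conjugation connects the two. The estimate adapts Kazhdan's semicontinuity argument, which is the easier half of the approximation theorem \cite{Lueck}.

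\begin{proof}[Proof of Theorem~\ref{thm:good}\,(a)]
Orient $S$. Let $E$ be the complement of an open tubular neighborhood of $S$, and let $\wt E$ be its preimage in $\wt X$.

\emph{Step 1. The untwisted exterior.}
The sequence of the pair and the Thom isomorphism give a weakly exact sequence
\[
H_0^{(2)}(\wt S)\longrightarrow H_1^{(2)}(\wt E)\longrightarrow H_1^{(2)}(\wt X).
\]
The group $\Gamma$ is torsion-free, so each component of $\wt S$ has infinite stabilizer and the first term vanishes. The last term vanishes by \cite{OS}. Thus $H_1^{(2)}(\wt E)=0$.

\emph{Step 2. An inequality in finite covers.}
Choose odd primes $p_i\to\infty$. Since $X$ is aspherical and $\Gamma$ is residually finite and good, there is an exhausting sequence of connected covers $Y_i\to X$, of degrees $d_i$, such that the Poincar\'e dual of the preimage $S_i$ of $S$ vanishes mod $p_i$.

Let $E_i\subset Y_i$ be the preimage of $E$. By the cohomology sequence of $(Y_i,E_i)$, there is a homomorphism $H_1(E_i)\to\Z/p_i$ sending each oriented meridian to $1$. For a primitive $p_i$th root of unity $q=\exp(2\pi\sqrt{-1}\,\theta)$, with $0<\theta<1$, this defines a rank one local system $\C_q$ on $E_i$.

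The homology $H_*(E_i;\C_q)$ is an eigenspace in the homology of the cyclic cover of $Y_i$ branched along $S_i$. It satisfies Poincar\'e duality, and its Euler characteristic is $d_i(\chi(X)-\chi(S))$. By the $G$-signature theorem its signature is
\[
\sigma(Y_i)-2\theta(1-\theta)\,S_i\cdot S_i=d_i\bigl(\sigma(X)-2\theta(1-\theta)e(S)\bigr);
\]
see \cite{Rokhlin,CG}. The primitive $p_i$th roots of unity are Galois conjugate, so the number $h_i=\dim H_1(E_i;\C_q)$ does not depend on $q$. Taking $\theta=(p_i-1)/2p_i$, we obtain
\begin{equation}\label{eq:finite}
\bigl|\sigma(X)-\tfrac12(1-p_i^{-2})e(S)\bigr|\le\chi(X)-\chi(S)+2h_i/d_i .
\end{equation}

\emph{Step 3. The ratio $h_i/d_i$ tends to zero.}
We compute $h_i$ with $q_i=\exp(2\pi\sqrt{-1}/p_i)$, so that $q_i\to1$. As in \eqref{eq:meridians}, the group $H_1(\wt E;\Z)$ is free on the oriented meridians. Let $\lambda\colon H_1(\wt E;\Z)\to\Z$ send each of them to $1$. Whatever choices were made in Step 2, the pullback of $\C_{q_i}$ to $\wt E$ has holonomy $q_i^{\lambda}$.

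For $|q|=1$, let $\Delta_q$ be the combinatorial Laplacian on the 1-chains of $\wt E$, twisted by $q^\lambda$. Fix $n\ge0$. Each diagonal entry of $\Delta_q^{\,n}$ is a Laurent polynomial in $q$, and it does not depend on the cocycle chosen to represent $\lambda$. Since $\lambda$ is $\Gamma$-invariant, these entries are constant on $\Gamma$-orbits of edges. Let $M_n(q)$ be their sum over a set of orbit representatives.

Let $\Delta_i$ be the Laplacian on $C_1(E_i;\C_{q_i})$. A diagonal entry of its $n$th power depends only on a neighborhood of the edge, whose radius is bounded in terms of $n$. The covers are exhausting, so $\operatorname{tr}\Delta_i^{\,n}=d_iM_n(q_i)$ for all large $i$. Hence
\[
\lim_i\,d_i^{-1}\operatorname{tr}\Delta_i^{\,n}=M_n(1)=\operatorname{tr}_\Gamma\Delta^n,
\]
where $\Delta$ is the untwisted Laplacian of $\wt E$.

The operators $\Delta_i$ have uniformly bounded norm. Convergence of moments therefore shows that their eigenvalue counting measures, divided by $d_i$, converge weakly to the spectral measure $\mu$ of $\Delta$. Since $\{0\}$ is closed, Step 1 gives
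\[
\limsup_i h_i/d_i\le\mu(\{0\})=\dim_\Gamma H_1^{(2)}(\wt E)=0 .
\]
Letting $i\to\infty$ in \eqref{eq:finite} proves \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
A connected surface with trivial image in $\pi_1(X)$ lifts to the contractible space $\wt X$, so it is null-homologous. Thus Theorem~\ref{thm:good}\,(a) applies when $a\neq0$.
\end{proof}

\subsection{Non-orientable surfaces}
Here only $q=-1$ is available, so we need information mod 2. Choi \cite[Theorem 1.1 and \S4]{Choi} proves the following. If $Y$ is a closed aspherical $n$-manifold whose group embeds in a right-angled Artin group, and $2j\ne n$, then $b_j(Y';\FF)/\deg(Y'\to Y)$ has infimum zero over the finite covers $Y'$.

\begin{proof}[Proof of Theorem~\ref{thm:good}\,(b)]
Fix $\varepsilon>0$. By goodness, residual finiteness and (E1), there is a finite cover $Y\to X$, of degree $d$, with three properties:
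\begin{itemize}
\item its group embeds in a right-angled Artin group;
\item the preimage $Z$ of $S$ is null-homologous mod 2;
\item $Z$ has at most $\varepsilon d$ components.
\end{itemize}
These properties persist in further finite covers. By Choi's theorem we may therefore also assume that $b_3(Y;\FF)\le\varepsilon d$.

Let $Y'\to Y$ be a double cover branched along $Z$. Its anti-invariant rational homology has Euler characteristic $d(\chi(X)-\chi(S))$. By the $G$-signature theorem it has signature $d(\sigma(X)-\frac12e(S))$. By duality and Lemma~\ref{lemma:smith}, its first and third Betti numbers are equal and at most
\[
\dim H_3(Y,Z;\FF)\le b_3(Y;\FF)+b_2(Z;\FF)\le2\varepsilon d .
\]
Hence $|\sigma(X)-\frac12e(S)|\le\chi(X)-\chi(S)+4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Concluding Discussion}\label{sec:end}

Theorem~\ref{thm:closed} is sharp. Cut $T^4$ along the four coordinate 3-tori, and let $S_0$ be a parallel copy of a coordinate 2-torus in general position. Then $k(S_0)=0$. Inside the final cell, form the connected sum of $S_0$ with $n$ standard projective planes of normal Euler number $2$. The resulting surface has $k=0$, $\chi=-n$ and $e=2n$, so both sides of \eqref{eq:R} are zero. Thus the coefficient $\frac12$ of $e(S)$ cannot be increased in Theorem~\ref{thm:closed} or in Theorem~\ref{thm:good}\,(b). We do not know whether it is optimal among orientable surfaces. An unknotted sphere in $T^4$ shows that the condition on fundamental groups in the conjecture is needed.

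The inequality can force the Euler characteristic to be large when the signature gives no information. For example, let $X$ be a closed oriented Haken 4-manifold containing a torus of self-intersection $e$ with no inessential intersections. Adding \eqref{eq:R} to $\chi(X)\ge|\sigma(X)|$ gives $\chi(X)\ge|e|/4$. If $\sigma(X)=0$, then \eqref{eq:R} alone gives $\chi(X)\ge|e|/2$.

What remains open is the case of a surface with inessential intersections in a Haken manifold whose group is not residually finite or not good. By Proposition~\ref{prop:signature}, it would suffice to show that $\beta_3(X)=0$ whenever every component of $S$ has nontrivial image in $\pi_1(X)$. The innermost disk arguments of dimension three do not accomplish this, since the disks that $S$ cuts off can be knotted and linked with the rest of the surface.

\end{document}
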